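\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\DeclareMathOperator{\co}{co}

\begin{document}

\title[Signs and rearrangements in F-spaces]{The Dvoretzky--Hanani theorem and the Steinitz lemma in F-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that every null sequence in an F-space $X$ can be turned into a convergent series by a choice of signs if and only if $X$ is locally convex and nuclear. The Steinitz rearrangement lemma characterizes the same spaces. We also prove the theorem on signs for complete metrizable nuclear groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the F-spaces (complete metrizable topological vector spaces) in which the Dvoretzky--Hanani theorem is true. This theorem, proved for the plane in \cite{DH} and valid in every finite dimension, says that if $x_n\to0$ then there are signs $\epsilon_n=\pm1$ for which $\sum\epsilon_nx_n$ converges. The answer is as follows. No convexity is assumed.

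\begin{Thm}\label{main} Let $X$ be a real or complex F-space. The following are equivalent:
\newline (i) For every null sequence $(x_n)_{n=1}^\infty$ in $X$ there are signs $\epsilon_n=\pm1$ such that $\sum\epsilon_nx_n$ converges.
\newline (ii) (The Steinitz lemma.) For every neighborhood $U$ of zero there is a neighborhood $V$ of zero such that any finite family in $V$ with sum zero can be ordered so that all its partial sums lie in $U$.
\newline (iii) $X$ is locally convex and nuclear.
\end{Thm}

Let us describe what was known. Condition (i) fails in all infinite-dimensional Banach spaces, by the Dvoretzky--Rogers lemma \cite{DR}, but Katznelson and McGehee \cite{KM} showed that it holds in the countable product of lines. The model for a general answer is the theorem of Banaszczyk on rearrangements:

\begin{Thm}[\cite{Ban90}, \cite{Ban93b}] A locally convex F-space satisfies the L\'evy--Steinitz theorem on the set of sums of a conditionally convergent series if and only if it is nuclear.
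\end{Thm}

For signs, the volume estimates of \cite{Ban93a} show that nuclearity is necessary for (i) \emph{provided $X$ is locally convex}. The question whether it is sufficient, in spaces and more generally in groups, goes back to \cite[\S10]{Ban91}. We shall see that sufficiency is a fairly direct consequence of a theorem of Beck \cite{Beck17} in discrepancy theory. The implication from (iii) to (ii) is essentially in \cite{Ban90}.

The main point of Theorem \ref{main} is therefore that each of (i) and (ii) \emph{forces} local convexity. We know of no earlier result of this kind. The locally convex arguments rest on seminorms and the Hahn--Banach theorem, while an F-space may have trivial dual, or may contain no basic sequence \cite{Kalton}. Our substitute for duality is obtained in \S\ref{walks}. Condition (i) says that a random walk with small steps is not too unlikely to remain in a given neighborhood of zero. A spectral argument converts this into a supply of linear functionals on each finite-dimensional subspace. In \S\ref{convexity} we test these functionals on a suitably nested sequence and deduce local convexity.

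In \S\ref{nuclear} we pass from local convexity to nuclearity and back. The arguments there apply to groups as well, and give the following (the terminology is recalled in \S\ref{nuclear}).

\begin{Thm}\label{groups} Every complete metrizable nuclear group satisfies condition (i) of Theorem \ref{main}. Conversely, a complete metrizable locally quasi-convex abelian group which satisfies (i) is nuclear.
\end{Thm}

The last section, \S\ref{steinitz}, deals with the Steinitz lemma, where local convexity arises for a different reason.

\section{Choices of signs}\label{signs}

All groups are abelian, all topologies are Hausdorff, and a neighborhood means a neighborhood of zero. Local convexity and nuclearity of a complex space depend only on the underlying real space, so we take the scalars to be real. The convex hull of $A$ is denoted by $\co A$. We write $A^{(k)}=A+\cdots+A$ ($k$ summands), and reserve $kA$ for the dilate of $A$.

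If $A,B$ are subsets of a group, we write $A\prec B$ if for every finite sequence $x_1,\ldots,x_n$ in $A$, repetitions being allowed, there are signs $\epsilon_1,\ldots,\epsilon_n$ with
$$ \sum_{j=1}^k\epsilon_jx_j\in B,\qquad 1\le k\le n.$$
If this is required only for $k=n$ we write $A\prec_0B$. When $B$ is symmetric, either relation implies $A\subset B$. A topological group has {\it property (DH)} if for every neighborhood $U$ there is a neighborhood $V$ with $V\prec U$.

\begin{Lem}\label{local} A complete metrizable group satisfies condition (i) of Theorem \ref{main} if and only if it has (DH).
\end{Lem}

\begin{proof} Let $U_k$ be the ball of radius $2^{-k}$ about zero for an invariant metric. Suppose $V_k\prec U_k$ for each $k$, where the $V_k$ are neighborhoods, and let $x_n\to0$. Choose $n_1<n_2<\cdots$ so that $x_n\in V_k$ for $n>n_k$. Give signs to each block $n_k<n\le n_{k+1}$ so that its partial sums are in $U_k$. The resulting series is Cauchy.

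Conversely, suppose that $U_k\prec U$ fails for some neighborhood $U$ and all $k$. For each $k$ take a finite sequence in $U_k$ which witnesses this, and write these sequences one after another. We obtain a null sequence. Whatever the signs, there are arbitrarily late pairs of partial sums whose difference is not in $U$.
\end{proof}

From here on we work with (DH), and neither completeness nor metrizability will be needed.

\section{Random walks and linear functionals}\label{walks}

The passage from survival probabilities to almost invariant functions in the next proof is in the spirit of Kesten's criterion for amenability \cite{Kesten}. What matters is that $V$ does not depend on $E$ or $N$.

\begin{Prop}\label{measure} Let $X$ be a topological vector space with (DH), let $U$ be a neighborhood and let $0<\delta<1$. There is a neighborhood $V$ with the following property. If $E$ is a finite-dimensional subspace of $X$ and $x_1,\ldots,x_N\in V\cap E$, then there is a Borel probability measure $\nu$ on $E^*$ such that
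\begin{equation}\label{vanish} \int\cos\omega(y)\,d\nu(\omega)=0,\qquad y\in E\setminus U,\end{equation}
and
\begin{equation}\label{small} \frac1N\sum_{t=1}^N\nu\{\omega:\ |\omega(x_t)|\ge2\}<\delta.\end{equation}
\end{Prop}

\begin{proof} Choose an open balanced neighborhood $W$ with $W^{(6)}\subset U$, and a balanced neighborhood $V_1\prec W$. Choose an integer $r$ with $2^{-1/r}>1-\delta/2$, and a balanced neighborhood $V$ with $V^{(r)}\subset V_1$.

Let $E$ and $x_1,\ldots,x_N$ be given; we may assume $E\ne\{0\}$. Let $\xi=\tau x_T$, where $\tau$ and $T$ are independent and uniformly distributed on $[-1,1]$ and $\{1,\ldots,N\}$. Thus $\xi$ is a bounded symmetric random vector with values in $V\cap E$. Let $S_j=\xi_1+\cdots+\xi_j$, where the $\xi_i$ are independent copies of $\xi$. We claim that
\begin{equation}\label{survive} \mathbb P\big(S_j\in W+W\text{ for all }j\le rk\big)\ge2^{-k},\qquad k=1,2,\ldots.\end{equation}

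To see this, divide the first $rk$ steps into $k$ consecutive groups of $r$. For $\epsilon\in\{\pm1\}^k$ multiply the steps of the $i$th group by $\epsilon_i$, and let $\Omega_\epsilon$ be the event that the modified walk stays in $W+W$ up to time $rk$. By symmetry each $\Omega_\epsilon$ has the probability which appears in \eqref{survive}. On the other hand these $2^k$ events cover the probability space. Indeed, at any sample point the sums of the groups lie in $V_1$, so for some $\epsilon$ the modified walk is in $W$ at the end of each group. At the other times it is then in $W+V_1\subset W+W$. This proves \eqref{survive}.

Equip $E$ with a Lebesgue measure $|\cdot|$, and let $B=E\cap W^{(3)}$. On $L_2(E)$ define
$$ Pf(y)=\mathbb Ef(y+\xi),\qquad Qf=1_B\,P(1_Bf).$$
These are self-adjoint contractions which preserve positivity. Fix a nonempty bounded open subset $B_0$ of $E$ contained in $W$. Let $D_k$ be a Euclidean ball of radius $O(k)$ which contains $y+S_{rk}$ for all $y\in B_0$ and all sample points. For $y\in B_0$, \eqref{survive} gives
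$$ Q^{rk}1_{D_k}(y)=\mathbb P\big(y+S_j\in B\text{ for all }j\le rk\big)\ge2^{-k}.$$
Hence $2^{-k}|B_0|^{1/2}\le\|Q\|^{rk}|D_k|^{1/2}$. Since $|D_k|$ grows polynomially in $k$, we conclude that $\|Q\|\ge2^{-1/r}$. The norm of $Q$ is the supremum of $|\langle Qf,f\rangle|$ over unit vectors, and this quantity does not decrease when $f$ is replaced by $1_B|f|$. So there is $f\ge0$, vanishing off $B$, with
$$ \|f\|_2=1,\qquad \langle Pf,f\rangle>1-\delta/2.$$

By Plancherel's theorem a multiple of $|\hat f|^2$ is the density of a probability measure $\nu$ on $E^*$ satisfying
$$ \int e^{i\omega(y)}\,d\nu(\omega)=\int_Ef(z+y)f(z)\,dz,\qquad y\in E.$$
The right side vanishes unless $y\in B-B\subset U$, and this gives \eqref{vanish}. Putting $y=\xi$ and taking expectations, we find
$$ \frac1N\sum_{t=1}^N\int\Big(1-\frac{\sin\omega(x_t)}{\omega(x_t)}\Big)d\nu(\omega)=1-\langle Pf,f\rangle<\delta/2.$$
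The function $1-(\sin s)/s$ is nonnegative, and is at least $1/2$ when $|s|\ge2$. Thus \eqref{small} holds.
\end{proof}

\section{Local convexity}\label{convexity}

Property (DH) tells us that certain sums are small, but gives us no control over their signs. The next Proposition removes the signs at the cost of geometrically decreasing coefficients. In the language of Turpin \cite{Turpin}, it says that $X$ is exponentially galbed.

\begin{Prop}\label{galb} Let $X$ be a topological vector space with (DH). For every neighborhood $U$ there is a neighborhood $W$ such that $\sum_{j=1}^n2^{-j}w_j\in U$ whenever $n\in\mathbb N$ and $w_1,\ldots,w_n\in W$.
\end{Prop}

\begin{proof} We first prove this with $16^{-j}$ in place of $2^{-j}$. Let $V$ be given by Proposition \ref{measure} for $U$ and $\delta=1/10$, and let $W$ be a balanced neighborhood with $W\prec V$. Fix $w_1,\ldots,w_n\in W$ and let $E$ be their linear span.

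For $1\le t<2^n$ define $j(t)$ by requiring that $t$ be an odd multiple of $2^{j(t)-1}$. The sequence $(w_{j(t)})$ begins
$$ w_1,\ w_2,\ w_1,\ w_3,\ w_1,\ w_2,\ w_1,\ w_4,\ \ldots.$$
There are signs $\epsilon_t$ such that
$$ s_t=\sum_{l=1}^t\epsilon_lw_{j(l)}\in V,\qquad 0\le t<2^n.$$
Let $\nu$ be the measure on $E^*$ provided by Proposition \ref{measure} for these $2^n$ vectors, and put
$$ H=\{\omega\in E^*:\ |\omega(w_j)|>8^j\text{ for some }j\le n\}.$$

Suppose $\omega\in H$, and let $j$ be the first index with $|\omega(w_j)|>8^j$. Split $\{0,\ldots,2^n-1\}$ into the pairs $\{t,t+2^{j-1}\}$, where $a\le t<a+2^{j-1}$ for some multiple $a$ of $2^j$. Among the integers $l$ with $a<l<a+2^j$ there are $2^{j-i}$ with $j(l)=i$ for each $i\le j$, and none with $j(l)>j$. The only one with $j(l)=j$ is $a+2^{j-1}$, which lies in $(t,t+2^{j-1}]$. Therefore
$$ |\omega(s_{t+2^{j-1}}-s_t)|>8^j-\sum_{i<j}2^{j-i}8^i\ge\tfrac23\,8^j>4.$$
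So $|\omega(s_t)|\ge2$ for at least half of all the values of $t$. Integrating over $H$ and using \eqref{small}, we get $\nu(H)<1/5$.

Now let $y=\sum_{j=1}^n16^{-j}w_j$. If $\omega\notin H$ then $|\omega(y)|\le1$, and so $\cos\omega(y)\ge1/2$. Hence
$$ \int\cos\omega(y)\,d\nu(\omega)\ge\frac45\cdot\frac12-\frac15>0,$$
and $y\in U$ by \eqref{vanish}.

Finally, write $j=4i-a$ with $i\ge1$ and $0\le a\le3$, so that $2^{-j}=2^a16^{-i}$. Treating the four values of $a$ separately, we see that $\sum_{j=1}^n2^{-j}w_j\in U^{(4)}$ whenever all $w_j\in\frac18W$. As $U$ was arbitrary, the proof is complete.
\end{proof}

It remains to apply the halving procedure familiar from discrepancy theory (compare \cite{LSV}).

\begin{Thm}\label{lc} Every topological vector space with (DH) is locally convex.
\end{Thm}

\begin{proof} Given a neighborhood $U$, take $W$ as in Proposition \ref{galb}, and then a neighborhood $V\subset U$ with $V-V\prec W$.

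Suppose $x_1,\ldots,x_{2^k}\in V$, where $k\ge1$. Choosing signs for the differences $x_{2i-1}-x_{2i}$, we obtain a set $J$ of exactly $2^{k-1}$ indices such that
$$ w_k=\sum_{i\notin J}x_i-\sum_{i\in J}x_i\in W.$$
Then
$$ 2^{-k}\sum_{i=1}^{2^k}x_i=2^{-(k-1)}\sum_{i\in J}x_i+2^{-k}w_k.$$
We repeat this until a single vector $x_i$ is left. The original average is then $x_i+\sum_{j=1}^k2^{-j}w_j$ with all $w_j\in W$, and so lies in $U+U$. Such averages are dense in $\co V$. Hence $\co V$ is contained in the closure of $U+U$, and these closures form a base of neighborhoods.
\end{proof}

\section{Nuclear spaces and groups}\label{nuclear}

For symmetric convex subsets $A,B$ of a vector space the {\it Kolmogorov diameters} are
$$ d_n(A,B)=\inf\{t>0:\ A\subset tB+L\text{ for some subspace }L\text{ with }\dim L<n\}.$$
We use the following standard criterion (\cite{Mityagin}, \cite[Chapter 9]{Pietsch}). A locally convex space is nuclear if and only if for every $m\in\mathbb N$ and every symmetric convex neighborhood $U$ there is a symmetric convex neighborhood $V$ with $\sup_nn^md_n(V,U)<\infty$. Dilating $V$, we can make this supremum as small as we please.

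Following \cite[\S7]{Ban91}, a topological group $G$ is {\it nuclear} if for every neighborhood $U$, every $c>0$ and every $m\in\mathbb N$ there exist a vector space $E$, symmetric convex sets $A,B\subset E$ with $d_n(A,B)\le cn^{-m}$ for all $n$, a subgroup $K$ of $E$ and a homomorphism $h:K\to G$, such that $h(K\cap A)$ is a neighborhood and $h(K\cap B)\subset U$.

Let $\hat G$ be the group of continuous homomorphisms $\chi:G\to\mathbb R/\mathbb Z$, and let $\mathbb T_+$ be the image of $[-\frac14,\frac14]$ in $\mathbb R/\mathbb Z$. For $U\subset G$ put $U^\circ=\{\chi\in\hat G:\ \chi(U)\subset\mathbb T_+\}$. The set $U$ is {\it quasi-convex} if it contains every $x$ such that $\chi(x)\in\mathbb T_+$ for all $\chi\in U^\circ$. The group is {\it locally quasi-convex} if it has a base of quasi-convex neighborhoods.

We begin with the necessity of nuclearity. The volume comparison below is that of Banaszczyk \cite{Ban93a}. We combine it with the rounding argument of \cite{LSV}, so that the sets need not be convex.

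\begin{Prop}\label{volume} Let $A_m\prec_0A_{m-1}\prec_0\cdots\prec_0A_0$ be nonempty symmetric subsets of a vector space. Then
$$ d_n(\co A_m,\co A_0)\le n(200/n)^{m/2},\qquad n=1,2,\ldots.$$
\end{Prop}

\begin{proof} We work in the span of $A_0$, on which the gauge $p$ of $\co A_0$ is a seminorm. Let $0<\delta<d_n(\co A_m,\co A_0)$. We can choose $x_1,\ldots,x_n\in\co A_m$ so that each has $p$-distance at least $\delta$ from the span of its predecessors. By the Hahn--Banach theorem there are linear functionals $f_i$ with $|f_i|\le p$, $f_i(x_i)\ge\delta$, and $f_i(x_j)=0$ for $j<i$. Let $T=(f_1,\ldots,f_n)$ and let $C_i$ be the closed convex hull of $T(A_i)$ in $\mathbb R^n$. These are symmetric convex bodies, and their volumes satisfy
\begin{equation}\label{ends} |C_0|\le2^n,\qquad |C_m|\ge(2\delta)^n/n!.\end{equation}

The Dvoretzky--Rogers lemma \cite{DR} says that if the Euclidean unit ball is the ellipsoid of least volume containing a symmetric convex body $C\subset\mathbb R^n$, then $C$ contains $n$ vectors whose determinant is at least $(n!/n^n)^{1/2}\ge e^{-n/2}$. The unit ball has volume at most $(2\pi e/n)^{n/2}$, and $2\pi e^2<50$. By multilinearity, the supremum of $|\det|$ over $n$-tuples from a set is unchanged on passing to the closed convex hull. So for $0\le i<m$ there are $z_1,\ldots,z_n\in T(A_{i+1})$ with
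$$ |\det(z_1,\ldots,z_n)|\ge(n/50)^{n/2}|C_{i+1}|.$$

Let $t_1,\ldots,t_n\in[0,1]$ be multiples of $2^{-k}$, where $k\ge1$, and let $J$ be the set of $j$ for which $2^kt_j$ is odd. Choose signs so that $\sum_{j\in J}\epsilon_jz_j\in C_i$. Replacing $t_j$ by $t_j-2^{-k}\epsilon_j$ for $j\in J$ produces multiples of $2^{-(k-1)}$ in $[0,1]$, and changes $\sum t_jz_j$ by an element of $2^{-k}C_i$. After $k$ steps all coefficients are $0$ or $1$, and the total change belongs to $C_i$. Since $C_i$ is closed, the parallelepiped spanned by the $z_j$ is covered by $2^n$ translates of $C_i$. It follows that $|C_{i+1}|\le(200/n)^{n/2}|C_i|$.

Together with \eqref{ends} this gives $\delta^n\le n!\,(200/n)^{mn/2}$, and the result follows.
\end{proof}

For sufficiency we need the following result of Beck \cite{Beck17}, who obtains any exponent greater than $4$ (see also \cite{Beck81}). For completeness we prove the cruder version we use, by his method of partial colorings.

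\begin{Lem}\label{beck} If $v_1,\ldots,v_n\in[-1,1]^{\mathbb N}$, there are signs $\epsilon_t$ such that
$$ \Big|\sum_{t=1}^s\epsilon_tv_t(k)\Big|\le2^{26}k^8,\qquad 1\le s\le n,\ k\in\mathbb N.$$
\end{Lem}

\begin{proof} Put $D_0=1$, $D_1=64$ and $D_{i+1}=D_i^2$ for $i\ge1$. A {\it packet} is a nonempty set $I\subset\{1,\ldots,n\}$ with a sign $\epsilon_t$ attached to each element; its sum is $\sum_{t\in I}\epsilon_tv_t$. Each packet we construct will be assigned a level. Packets of level $0$ are singletons. A packet of level $i\ge1$ must have at most $D_i^4$ elements, and the first $D_i$ coordinates of its sum must have modulus at most $D_i^{-5}$.

Suppose we have $D^2$ disjoint packets of level $i-1$, where $D=D_i$. Together they have at most $D^4$ elements. So for each of the $2^{D^2}$ subfamilies, the first $D$ coordinates of the total sum form a point of $[-D^4,D^4]^D$. This cube is a union of $(2D^9)^D<2^{D^2}$ cubes of side $D^{-5}$, and so two distinct subfamilies give points in the same small cube. Leave aside the packets they have in common, reverse the signs in the rest of the second subfamily, and take the union with the rest of the first. In this way some of the given packets are merged into one packet of level $i$.

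Now introduce the indices $1,\ldots,n$ in turn as packets of level $0$. After each new index, perform merges for as long as there are $D_{i+1}^2$ packets of some level $i$. Let $\epsilon_t$ be the signs at the end of the process. A merge either keeps or reverses all the signs of a packet. Hence $\sum_{t\le s}\epsilon_tv_t$ is a combination, with coefficients $\pm1$, of the sums of the packets present just after $s$ was processed. Fewer than $D_{i+1}^2$ of these have level $i$.

Given $k$, let $l\ge1$ be the least integer with $D_l\ge k$; then $D_l\le64k^2$. The $k$th coordinate of our combination has modulus at most
$$ \sum_{i<l}D_{i+1}^2D_i^4+\sum_{i\ge l}D_{i+1}^2D_i^{-5}\le2D_l^4+1\le2^{26}k^8.\qedhere$$
\end{proof}

\begin{Prop}\label{suff} Let $A,B$ be symmetric convex subsets of a vector space with $d_n(A,B)\le2^{-56}n^{-10}$ for all $n$. Then $A\prec B$.
\end{Prop}

\begin{proof} Put $a_i=2^{-55-10i}$ for $i\ge0$. Choose subspaces $L_i$ with $\dim L_i<2^i$ and $A\subset a_iB+L_i$. Since $L_0=\{0\}$, the set $A$ lies in the span of $B$, and we may assume that each $L_i$ does too. Let $p$ be the gauge of $B$ on this span.

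For $i\ge1$ the space $M_i=L_i+L_{i-1}$ has dimension less than $2^{i+1}$. Apply Auerbach's lemma to its quotient by the kernel of $p$. We get linear functionals $f_k$ on $M_i$, indexed by $2^{i+1}\le k<2^{i+2}$ and possibly zero, with $\max_k|f_k|\le p\le\sum_k|f_k|$ on $M_i$.

Given $x_1,\ldots,x_n\in A$, pick $z_{ti}\in L_i$ with $p(x_t-z_{ti})\le a_i$. Then $y_{ti}=z_{ti}-z_{t,i-1}$ belongs to $M_i$ and $p(y_{ti})\le2a_{i-1}$. Set $v_t(k)=0$ for $k<4$, and
$$ v_t(k)=f_k(y_{ti})/(2a_{i-1}),\qquad 2^{i+1}\le k<2^{i+2},\ i\ge1.$$
With the signs of Lemma \ref{beck} we have, for every $s\le n$ and every $I$,
$$ p\Big(\sum_{t=1}^s\epsilon_tx_t\Big)\le sa_I+\sum_{i=1}^I2a_{i-1}\,2^{i+1}\,2^{26}\,2^{8(i+2)}=sa_I+\sum_{i=1}^I2^{-i-1}.$$
Letting $I\to\infty$, we see that the left side is at most $1/2$. So the partial sums lie in $B$.
\end{proof}

\begin{Thm}\label{tvs} A topological vector space has (DH) if and only if it is locally convex and nuclear.
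\end{Thm}

\begin{proof} A nuclear space has (DH) by Proposition \ref{suff}. A space with (DH) is locally convex by Theorem \ref{lc}. For each symmetric convex neighborhood $U$ and each $m$ it then has symmetric convex neighborhoods $V_m\prec\cdots\prec V_0=U$, and so it is nuclear by Proposition \ref{volume}.
\end{proof}

In view of Lemma \ref{local}, this proves that (i) and (iii) of Theorem \ref{main} are equivalent. In the same way the next result contains Theorem \ref{groups}.

\begin{Thm} Every nuclear group has (DH), and every locally quasi-convex group with (DH) is nuclear.
\end{Thm}

\begin{proof} Suppose $G$ is nuclear and $U$ is a neighborhood. Take $A,B,K,h$ as in the definition, with $c=2^{-56}$ and $m=10$. By Proposition \ref{suff} we have $K\cap A\prec K\cap B$, and so $h(K\cap A)\prec U$.

Now let $G$ be locally quasi-convex with (DH). Let $E=\mathbb R^{\hat G}$. Let $K$ be the group of all $y\in E$ for which there is $x\in G$ with $y(\chi)+\mathbb Z=\chi(x)$ for every $\chi$. As $\hat G$ separates points, $x$ is unique, and $h(y)=x$ defines a homomorphism $h:K\to G$. For a quasi-convex neighborhood $V$ put
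$$ \tilde V=\{y\in K:\ |y(\chi)|\le1/4\text{ for all }\chi\in V^\circ\},$$
so that $h(\tilde V)=V$.

Suppose that $V\subset W$ are quasi-convex neighborhoods, that $y_1,\ldots,y_n\in\tilde V$, and that all partial sums of $(h(y_j))$ are in $W$. We claim that all partial sums of $(y_j)$ are in $\tilde W$. Indeed, if $\chi\in W^\circ\subset V^\circ$, the partial sums of the numbers $y_j(\chi)$ start at $0$, move by steps of at most $1/4$, and stay within $1/4$ of $\mathbb Z$. So they never leave $[-\frac14,\frac14]$. In particular $V\prec W$ implies $\tilde V\prec\tilde W$, and $V^{(R)}\subset W$ implies $R\tilde V\subset\tilde W$.

Let $U$ be a quasi-convex neighborhood, and let $c>0$ and $m\in\mathbb N$ be given. Put $l=2m+2$ and take an integer $R\ge200^{m+1}/c$. Choose quasi-convex neighborhoods $V_l\prec\cdots\prec V_0=U$, and then a quasi-convex neighborhood $V$ with $V^{(R)}\subset V_l$. Let $A=\co\tilde V$ and $B=\co\tilde U$. By Proposition \ref{volume},
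$$ d_n(A,B)\le R^{-1}d_n(\co\tilde V_l,B)\le cn^{-m}.$$
Finally $h(K\cap A)\supset V$, while $K\cap B=\tilde U$ and so $h(K\cap B)=U$.
\end{proof}

\section{Rearrangements}\label{steinitz}

We say that a topological vector space has {\it property (S)} if it satisfies condition (ii) of Theorem \ref{main}. To get local convexity from (S) we add a small multiple of a fixed vector to each of the terms being averaged. This vector then counts how many of them a partial sum contains.

\begin{Prop}\label{slc} Every topological vector space $X$ with (S) is locally convex.
\end{Prop}

\begin{proof} We may assume that $X$ contains linearly independent vectors $e_1,e_2$. Let $U$ be any closed balanced neighborhood with $e_1,e_2\notin U^{(4)}$. It is enough to find a neighborhood $W$ with $\co W\subset U$.

Choose a balanced neighborhood $U_1$ with $U_1^{(3)}\subset U$. The span of $e_1,e_2$ has its usual topology, so there is a balanced neighborhood $U_2\subset U_1$ such that
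\begin{equation}\label{plane} a_1e_1-a_2e_2\in U_2^{(4)}\ \implies\ a_1e_1\in U_1.\end{equation}
Let $V$ correspond to $U_2$ in (S). Choose $0<\alpha\le1$ so that $\alpha e_1$ and $\alpha e_2$ are interior to $V$, and an integer $k\ge2/\alpha$. Then choose a balanced neighborhood $W$ with $W^{(2k)}\subset U_2$ and $W+\alpha e_i\subset V$ for $i=1,2$. We claim that for finite sets $F\subset W$,
\begin{equation}\label{improve} \co F\subset\alpha U\ \implies\ \co F\subset\tfrac12\alpha U.\end{equation}

Assume $\co F\subset\alpha U$. Since $U$ is closed, it suffices to consider an average $x=(u_1+\cdots+u_n)/n$ of elements of $F$. By repeating terms we may assume $n\ge k$. Fix $i\in\{1,2\}$, and take an integer $M$ so large that $-(x+\alpha e_i)/M\in V$. The $n$ vectors $u_j+\alpha e_i$, together with $nM$ copies of $-(x+\alpha e_i)/M$, form a family in $V$ with sum zero. Order it so that its partial sums are in $U_2$, and stop when exactly $kM$ of the copies have been used. Suppose that $s$ of the vectors $u_j+\alpha e_i$ have been used by then. Let $x'\in\co F$ be the average of the corresponding $u_j$ (take $x'=x$ if $s=0$). Then
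$$ w=sx'-kx+(s-k)\alpha e_i\in U_2.$$
If $s\ge2k$, then
$$ e_i=\frac{w}{(s-k)\alpha}+\frac{k}{s-k}\,\frac x\alpha-\frac{s}{s-k}\,\frac{x'}\alpha\in U+U+2U\subset U^{(4)},$$
which is impossible. Hence $s<2k$, and so $sx'\in W^{(2k)}\subset U_2$.

We have shown that for both $i=1$ and $i=2$ one can write $kx=w_i+a_ie_i$ with $w_i\in U_2^{(2)}$ and $a_i\in\mathbb R$. By \eqref{plane} we get $a_1e_1\in U_1$, so that $kx\in U$. Thus $x\in\frac12\alpha U$, and \eqref{improve} is proved.

Now let $F$ be any finite subset of $W$. By compactness there is a least integer $l\ge0$ with $2^{-l}\co F\subset\alpha U$. Applying \eqref{improve} to $2^{-l}F$ shows that $l=0$. Therefore $\co W\subset U$.
\end{proof}

The following completes the proof of Theorem \ref{main}.

\begin{Thm} A topological vector space has (S) if and only if it is locally convex and nuclear.
\end{Thm}

\begin{proof} Suppose $X$ has (S), so that it is locally convex by Proposition \ref{slc}. Let $U$ be a symmetric convex neighborhood, and let $V$ be a symmetric convex neighborhood corresponding to $\frac12U$ in (S). If $x_1,\ldots,x_n\in V$ have sum $z$, adjoin $2n$ copies of $-z/(2n)\in V$. Order this family as in (S) and stop when $n$ copies have been used. We obtain a set $J$ with $2\sum_{j\in J}x_j-z\in U$, and this vector is a signed sum of the $x_j$. Thus $V\prec_0U$. Iterating, we see from Proposition \ref{volume} that $X$ is nuclear.

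For the converse we use Chobanyan's transference argument \cite{Chobanyan}. Let $X$ be nuclear, and let $U$ be the closed unit ball of a continuous seminorm $p$. By Theorem \ref{tvs} there is a neighborhood $V\prec U$. Given a finite family in $V$ with sum zero, order it so that $\lambda=\max_kp(s_k)$ is as small as possible, where $s_k$ denotes the $k$th partial sum. Choose signs for which the signed partial sums $\sigma_k$ lie in $U$. Now list the terms with positive sign in their present order, followed by the terms with negative sign in reverse order. Every partial sum of the new list has the form $(s_k+\sigma_k)/2$ or $(\sigma_k-s_k)/2$. Hence $\lambda\le(\lambda+1)/2$, that is, $\lambda\le1$.
\end{proof}

We end with two questions which are not settled here. We do not know whether local quasi-convexity can be omitted from the second half of Theorem \ref{groups}. The proof of Proposition \ref{galb} depends on the functionals being able to take large values, which characters cannot do. Nor do we know whether an F-space must be locally convex if one assumes only that the set of sums of the rearrangements of each convergent series is an affine subspace.

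\end{document}
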